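\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}

\newtheorem{mthm}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{other}{\sc Theorem}
\renewcommand{\theother}{\Alph{other}}
\newtheorem{otherl}[other]{\sc Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Schatten classes of sums of composition operators]{Schatten classes of linear combinations of composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every $0<p<\infty$ and for arbitrary symbols, when a difference or any finite linear combination of composition operators on the Hardy space belongs to the Schatten class $\Sp_p$. The criterion also covers weighted composition operators, the Hardy and Bergman spaces of the unit ball, and the Schatten--Lorentz classes. The same method describes the Schatten class composition operators on the Drury--Arveson space in two variables.
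\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\B$ be the open unit ball of $\C^n$, $n\ge1$, and let $\Sph$ be its boundary. For $\gamma>0$ we write $H_\gamma$ for the Hilbert space of holomorphic functions on $\B$ with reproducing kernel $(1-\ip zw)^{-\gamma}$. Thus $H_n$ is the Hardy space $H^2$, the spaces with $\gamma>n$ are the standard weighted Bergman spaces, and $H_1$ is the Drury--Arveson space. For $\gamma\ge n$ the norm of $H_\gamma$ is that of $L^2(v_\gamma)$. Here $v_n=\sigma$ is the normalized surface measure on $\Sph$, with functions replaced by their radial limits, and
\[
dv_\gamma(z)=c_\gamma(1-|z|^2)^{\gamma-n-1}\,dv(z),\qquad \gamma>n,
\]
is a probability measure on $\B$, $v$ being the volume measure.

Let $\tau_a$ be the involutive automorphism of $\B$ that interchanges $0$ and $a$. The pseudo-hyperbolic distance is $\rho(z,w)=|\tau_z(w)|$, the Bergman distance is $\beta=\operatorname{artanh}\rho$, and $D(a,r)=\{z:\beta(a,z)<r\}$. An $r$-lattice is a set $\Gamma\subset\B$ whose points are at mutual distance at least $r/2$ and for which the balls $D(a,r)$, $a\in\Gamma$, cover $\B$. Given an $r$-lattice and a positive measure $\omega$ on $\B$, we put
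\[
\widehat\omega(a)=\left(\frac{\omega(D(a,r))}{(1-|a|^2)^\gamma}\right)^{1/2},\qquad a\in\Gamma.
\]
For $0<p<\infty$ and $0<q\le\infty$, the Lorentz space $\ell^{p,q}$ has the quasi-norm $\|x\|_{p,q}=\|(j^{1/p-1/q}x_j^*)\|_{\ell^q}$, where $x^*$ is the nonincreasing rearrangement of $|x|$. The class $\Sp_{p,q}$ consists of the compact operators whose singular values $s_1\ge s_2\ge\cdots$ form a sequence in $\ell^{p,q}$. In particular $\Sp_{p,p}=\Sp_p$ is the Schatten class.

\medskip
A holomorphic self-map $\ph$ of $\B$ induces the composition operator $C_\ph f=f\circ\ph$. Its membership in $\Sp_p(H^2)$ is governed by the pull-back measure $\omega=\sigma\circ\ph^{-1}$: one needs $\omega(\Sph)=0$ and $\widehat\omega\in\ell^p$. This is due to Luecking \cite{L} for the disc; see \cite{LZ} for a version with the Nevanlinna counting function and \cite{PPe} for the ball.

Sums of composition operators are harder to treat, because their terms may cancel. In 1990 Shapiro and Sundberg \cite{SS} asked when $C_\ph-C_\psi$ is compact on $H^2$ of the disc. The question was answered thirty years later by Choe, Choi, Koo and Yang \cite{CCKY}, and a criterion free of derivatives followed in \cite{CCKP1}. We consider the corresponding problem for the Schatten classes and for any number of terms.

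For two symbols the relevant measure is
\[
\omega_{\ph,\psi}(E)=\int\rho(\ph,\psi)^2\,\big(\mathbf 1_E(\ph)+\mathbf 1_E(\psi)\big)\,dv_\gamma,\qquad E\subset\B .
\]
On the Bergman spaces of the disc the following is known. The case $p=2$ is in \cite{CHK}. The case $p\ge2$ and the sufficiency for $p<2$ are due to Choe, Choi, Koo and Park \cite{CCKP2}, and the rest was recently proved by Ai and Yang \cite{AY}.

\begin{other}\label{th:A}
Let $n=1$, $\gamma>1$, $0<p<\infty$ and $q\in\{p,\infty\}$. Then $C_\ph-C_\psi\in\Sp_{p,q}(H_\gamma)$ if and only if $\widehat\omega_{\ph,\psi}\in\ell^{p,q}$.
\end{other}

Hu, Tong, Yang and Zhou \cite{HTYZ} treat linear combinations of three operators on the same spaces for $p\ge1$. For differences of weighted composition operators, Du, Tong and Yang \cite{DTY} give conditions that are sufficient for all $p$ and necessary for $p\ge2$, and related results on the Bergman spaces of the ball are in \cite{HY}. Bayart, Gilmore and \c Sahin \cite{BGS} obtain upper and lower bounds for the singular values of differences on $H^2$. Finite sums on the Fock space are studied in \cite{LLYZ}. As far as we know, no criterion valid for all $p$ was available for differences on the Hardy space, and none was known for four or more arbitrary symbols on a Hardy or Bergman space when $p\ne2$.

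Our first result extends Theorem \ref{th:A} to the Hardy space and to every dimension. In all the statements the lattice is arbitrary.

\begin{mthm}\label{th:1}
Let $\gamma\ge n$, $0<p<\infty$ and $0<q\le\infty$, and let $\ph\ne\psi$ be holomorphic self-maps of $\B$. Then $C_\ph-C_\psi\in\Sp_{p,q}(H_\gamma)$ if and only if $|\ph|<1$ and $|\psi|<1$ $v_\gamma$-almost everywhere and $\widehat\omega_{\ph,\psi}\in\ell^{p,q}$.
\end{mthm}

The condition $|\ph|,|\psi|<1$ is automatic when $\gamma>n$. For $H^2$ of the disc and $q=p$, the other condition reads
\[
\sum_I\left(\frac{\omega_{\ph,\psi}(R_I)}{|I|}\right)^{p/2}<\infty,
\]
where $I$ runs over the dyadic arcs and $R_I$ is the top half of the Carleson box over $I$.

\medskip
We turn to general sums
\begin{equation}\label{eq:W}
Wf=\sum_{j=1}^Nu_j\cdot(f\circ\ph_j).
\end{equation}
The $\ph_j$ are distinct holomorphic self-maps of $\B$. The weights $u_j$ are holomorphic and not identically zero, and $u_j\in H^2$ if $\gamma=n$. The individual terms need not be bounded.

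At a point $x$ where all the $\ph_j(x)$ lie in $\B$, join two indices $i,j$ if $\beta(\ph_i(x),\ph_j(x))\le1$. The connected components of the resulting graph are the \emph{clusters} at $x$, and $I_j(x)$ is the cluster that contains $j$. The cancellation within a cluster is measured by its first moments,
\[
\Omega_j(x)=\sum_{|\alpha|<N}\Big|\sum_{i\in I_j(x)}u_i(x)\,\big[\tau_{\ph_j(x)}(\ph_i(x))\big]^\alpha\Big|^2,
\]
where $\alpha$ is a multi-index. Put
\[
\omega_W(E)=\sum_{j=1}^N\int_{\ph_j^{-1}(E)}\Omega_j\,dv_\gamma,\qquad E\subset\B.
\]

\begin{mthm}\label{th:2}
Let $\gamma\ge n$, $0<p<\infty$ and $0<q\le\infty$. Then $W\in\Sp_{p,q}(H_\gamma)$ if and only if $|\ph_j|<1$ $v_\gamma$-almost everywhere for every $j$ and $\widehat\omega_W\in\ell^{p,q}$. In that case
\[
\|W\|_{\Sp_{p,q}}\asymp\|\widehat\omega_W\|_{p,q},
\]
with constants depending only on $n,\gamma,N,p,q$ and $r$.
\end{mthm}

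Two applications are given in Section \ref{s:hardy}. If no subsum of the coefficients vanishes, a linear combination belongs to $\Sp_{p,q}$ only when each of its terms does. When cancellation does occur, we can find the exact order of the singular values for regular symbols. For example, if $\ph(z)=(1+z)/2$ and $\psi(z)=\ph(z)+c(1-z)^s$, with $s>2$ and $c\neq0$ small, then $s_j(C_\ph-C_\psi)\asymp j^{2-s}$ on $H^2$.

Our last result concerns the spaces with $\gamma<n$, where even a single composition operator gives rise to a sum involving derivatives of $f$. Let $R=\sum z_i\,\partial/\partial z_i$ and $\overline R=\sum\bar z_i\,\partial/\partial\bar z_i$.

\begin{mthm}\label{th:3}
Let $\gamma>0$ and let $k\ge1$ be an integer with $\gamma+2k>n$. For a holomorphic self-map $\ph$ of $\B$, put
\[
\mu(E)=\int_{\ph^{-1}(E)}R^k\overline R{}^k\big[(1-|\ph|^2)^{-\gamma}\big]\,dv_{\gamma+2k}.
\]
Let $0<q\le\infty$ and $0<p<\infty$ with $p(n-\gamma-1)<2n$. Then $C_\ph\in\Sp_{p,q}(H_\gamma)$ if and only if $\big(\mu(D(a,r))^{1/2}\big)_{a\in\Gamma}\in\ell^{p,q}$.
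\end{mthm}

For the Drury--Arveson space this covers every $p$ when $n=2$, and $p<2n/(n-2)$ when $n\ge3$. We do not settle the remaining values of $p$.

\medskip
The main difficulty is the necessity for small $p$. For one operator, Luecking's method passes to a sparse part of the lattice, on which a certain Gram matrix is nearly diagonal. This fails for a sum, since two distant balls remain coupled when $\ph_1(x)$ lies in one of them and $\ph_2(x)$ in the other. We show instead that the whole Gram matrix is dominated by a diagonal matrix whose Lorentz norm is controlled by that of its own diagonal. A trace count then produces enough large eigenvalues. This count is a variant of the sparse matrix lemma in \cite[Section 3]{AY}, which concerns matrices dominated by a multiple of their own diagonal. Our test functions are built from derivatives of kernels, a device used for Schatten classes in \cite{L,PP,PPe}.

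Section \ref{s:prel} contains the auxiliary lemmas. In Section \ref{s:main} we prove a general theorem on sums of point evaluations. Theorems \ref{th:1} and \ref{th:2} are deduced from it in Section \ref{s:hardy}, and Theorem \ref{th:3} in Section \ref{s:other}. We use $C$ and $c$ for positive constants that depend only on the fixed parameters, and $A\asymp B$ means $cB\le A\le CB$.

\section{Preliminary results}\label{s:prel}

For a bounded operator $T$ between Hilbert spaces we use the formula
\[
s_j(T)=\sup_{\dim V=j}\ \inf\{\|Tf\|:f\in V,\ \|f\|=1\}.
\]
The operator is compact exactly when $s_j(T)\to0$.

The following facts on the ball can be found in \cite[Chapter 2]{R} and \cite[Chapters 1 and 2]{Z}. One has
\begin{equation}\label{eq:mob}
1-\ip{\tau_az}{\tau_aw}=\frac{(1-|a|^2)(1-\ip zw)}{(1-\ip za)(1-\ip aw)}.
\end{equation}
The distance $\beta$ and the measure $d\lambda=(1-|z|^2)^{-n-1}dv$ are invariant under automorphisms. If $\beta(z,b)$ is bounded by a fixed constant, then
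\begin{equation}\label{eq:loc}
1-|z|^2\asymp|1-\ip zb|\asymp1-|b|^2,\qquad|1-\ip az|\asymp|1-\ip ab|\quad(a\in\B).
\end{equation}
Let $k_a(z)=(1-|a|^2)^{\gamma/2}(1-\ip za)^{-\gamma}$. By \eqref{eq:mob}, $U_af=k_a\cdot(f\circ\tau_a)$ is a unitary involution of $H_\gamma$. Also,
\begin{equation}\label{eq:pt}
|f(z)|\le(1-|z|^2)^{-\gamma/2}\|f\|_{H_\gamma}.
\end{equation}
The next estimate is the discrete form of \cite[Proposition 1.4.10]{R}, from which it follows by \eqref{eq:loc}.

\begin{otherl}\label{le:FR}
If $\Gamma$ is a lattice, $A>n$ and $B>0$, then
\[
\sum_{a\in\Gamma}\frac{(1-|a|^2)^A}{|1-\ip az|^{A+B}}\le C(1-|z|^2)^{-B},\qquad z\in\B.
\]
\end{otherl}

Suppose that $\{E_a\}$ and $\{F_b\}$ are Borel coverings of $\B$, and that each set of either covering meets at most $C_0$ sets of the other. For a positive measure $\mu$, the sequences $x_a=\mu(E_a)$ and $y_b=\mu(F_b)$ satisfy
\begin{equation}\label{eq:cover}
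x^*_{C_0(j-1)+1}\le C_0\,y_j^*.
\end{equation}
Indeed, if $x_a>C_0y_j^*$, then $E_a$ meets one of the at most $j-1$ sets with $y_b>y_j^*$. So $x$ and $y$ have comparable Lorentz norms, and if one of $x^*,y^*$ is comparable to a power of $j$, so is the other. We are therefore free to change the lattice or the radius of the balls, or to use dyadic boxes in the disc.

\medskip
We shall need polynomial interpolation with bounds that do not depend on the separation of the nodes. The following is a simple version of Kergin's interpolation \cite{K}.

\begin{lem}\label{le:interp}
Let $0<t<t'<1$, and let $z_1,\dots,z_l$ be points with $|z_i|\le t$, repetitions being allowed. Suppose that $h$ is holomorphic with $|h|\le1$ on $\{|w|<t'\}$. Then there is a polynomial $P$ of degree less than $l$, with coefficients bounded by $C(n,l,t,t')$, such that $h-P$ vanishes at each $z_i$ to order at least the number of occurrences of $z_i$ in the list.
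\end{lem}

\begin{proof}
For $l=1$ take $P=h(z_1)$. For $l>1$ write
\[
h(w)=h(z_1)+\sum_{i=1}^n(w-z_1)_i\,h_i(w),\qquad h_i(w)=\int_0^1\partial_ih\big(z_1+s(w-z_1)\big)\,ds.
\]
The $h_i$ are bounded on $\{|w|<(t+t')/2\}$ by Cauchy's estimates. By induction there are polynomials $P_i$ that interpolate $h_i$ at $z_2,\dots,z_l$. Then $P=h(z_1)+\sum_i(w-z_1)_iP_i$ works, since $h-P=\sum_i(w-z_1)_i(h_i-P_i)$.
\end{proof}

A functional $\Lambda$ has \emph{order $k$ and is carried by} the finite set $Z\subset\B$ if $\Lambda f$ is a linear combination of the numbers $\partial^\alpha f(z)$ with $z\in Z$ and $|\alpha|\le k$. We write $\|\Lambda\|$ for its norm on $H_\gamma$.

\begin{lem}\label{le:upper}
Let $\Lambda$ have order $k$ and be carried by at most $N$ points of $D(b,N)$. Then, for every $f$ holomorphic in $\B$,
\[
|\Lambda f|\le C\|\Lambda\|\,(1-|b|^2)^{\gamma/2}\sup_{D(b,N+1)}|f|.
\]
\end{lem}

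\begin{proof}
The functional $\Lambda'=\Lambda\circ U_b$ has the same norm and order as $\Lambda$, and is carried by at most $N$ points of $D(0,N)$. Put $S=(1-|b|^2)^{\gamma/2}\sup_{D(b,N+1)}|f|$. The function $h=U_bf$ is bounded by $CS$ on $D(0,N+1)$. Apply Lemma \ref{le:interp} to $h$, listing each of those points $k+1$ times. We get a polynomial $P$ with $\|P\|_{H_\gamma}\le CS$ and $\Lambda f=\Lambda'h=\Lambda'P$.
\end{proof}

\begin{lem}\label{le:mom}
Let $\Lambda$ have order $0$ and be carried by at most $N$ points of $D(b,N)$. Then
\[
\|\Lambda\|^2\asymp(1-|b|^2)^{-\gamma}\sum_{|\alpha|<N}|\Lambda(\tau_b^\alpha)|^2.
\]
\end{lem}

\begin{proof}
Lemma \ref{le:upper} with $f=\tau_b^\alpha$ gives the lower bound for $\|\Lambda\|$. Now let $\|f\|_{H_\gamma}\le1$. By \eqref{eq:loc} and \eqref{eq:pt}, $h=(1-|b|^2)^{\gamma/2}f\circ\tau_b$ is bounded by $C$ on $D(0,N+1)$. Interpolate $h$ at the images of the points under $\tau_b$ by a polynomial $P$ of degree less than $N$ with bounded coefficients. Then $\Lambda f=(1-|b|^2)^{-\gamma/2}\Lambda(P\circ\tau_b)$, which gives the upper bound.
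\end{proof}

The last lemma is the trace count mentioned in the introduction.

\begin{lem}\label{le:matrix}
Let $G$ and $\Delta$ be $j\times j$ matrices with $0\le G\le\Delta$, where $\Delta$ is diagonal with positive diagonal entries. Suppose that $G_{ii}\ge\ep\Delta_{ii}$ for all $i$, where $\ep>0$. Then there is a subspace $V\subset\C^j$ with $\dim V\ge\ep j/2$ on which
\[
\ip{G\xi}{\xi}\ge\frac\ep2\,\big(\min_i\Delta_{ii}\big)\,|\xi|^2.
\]
\end{lem}

\begin{proof}
The matrix $G'=\Delta^{-1/2}G\Delta^{-1/2}$ has its eigenvalues in $[0,1]$ and has trace at least $\ep j$. The eigenvalues smaller than $\ep/2$ contribute at most $\ep j/2$ to the trace. Hence the spectral subspace $V'$ of $G'$ for $[\ep/2,1]$ has dimension at least $\ep j/2$. On $V=\Delta^{-1/2}V'$ we have $\ip{G\xi}\xi\ge\frac\ep2\ip{\Delta\xi}\xi$.
\end{proof}

\section{Sums of point evaluations}\label{s:main}

Fix $\gamma>0$ and integers $N\ge1$ and $k\ge0$. Let $(X,\nu)$ be a $\sigma$-finite measure space, and let $\ph_j:X\to\B$ and $u_{j,\alpha}:X\to\C$ be measurable, for $1\le j\le N$ and $|\alpha|\le k$. Define
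\[
\Lambda_{x,j}f=\sum_{|\alpha|\le k}u_{j,\alpha}(x)\,(\partial^\alpha f)(\ph_j(x)),\qquad Tf(x)=\sum_{j=1}^N\Lambda_{x,j}f .
\]
The clusters $I_j(x)$ are defined as in the introduction. Put
\[
\Lambda_x^j=\sum_{i\in I_j(x)}\Lambda_{x,i},\qquad\mu_T(E)=\sum_{j=1}^N\int_{\ph_j^{-1}(E)}\|\Lambda_x^j\|^2\,d\nu(x).
\]
The function $\|\Lambda^j_x\|^2$ is measurable, since it is a finite sum of products of the $u_{i,\alpha}$, their conjugates and derivatives of the kernel. Finally, let $\gamma_*=\gamma+1$ if $u_{j,0}\equiv0$ for all $j$, and $\gamma_*=\gamma$ otherwise.

\begin{thm}\label{th:main}
Let $0<q\le\infty$ and $0<p<\infty$ with $p(n-\gamma_*)<2n$. For an $r$-lattice $\Gamma$ put $t_a=\mu_T(D(a,r))^{1/2}$.
\begin{enumerate}
\item[(a)] $T\in\Sp_{p,q}(H_\gamma,L^2(\nu))$ if and only if $t\in\ell^{p,q}$. Moreover $\|T\|_{\Sp_{p,q}}\asymp\|t\|_{p,q}$, with constants depending only on $n,\gamma,N,k,p,q$ and $r$.
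\item[(b)] If $t_j^*\asymp j^{-1/p}$, then $s_j(T)\asymp j^{-1/p}$.
\end{enumerate}
\end{thm}

We first fix the parameters of the proof. Choose
\[
0<p_0<\min(1,p/2),\qquad p_1>\max(1,p/2),\qquad p_1(n-\gamma_*)<n.
\]
Take $\theta\in(0,1)$ so small that $B_0=(1-\theta/2)\gamma_*$ satisfies $p_1(n-B_0)<n$. With $p_1'$ the conjugate exponent, this says that $(n-B_0)/p_1'<B_0/p_1$. So there is $\delta>0$ with
\begin{equation}\label{eq:delta}
B_0+\delta p_1'>n,\qquad\delta p_1<B_0.
\end{equation}
Lastly take an integer $M$ so large that $L=M-\gamma/2$ and $A_0=(2-\theta)L$ satisfy
\begin{equation}\label{eq:M}
\theta L>n,\qquad p_0A_0>n,\qquad A_0>\delta p_1'.
\end{equation}

\subsection{Test functions}
Let $l=2N^2(k+1)^2$. For $a\in\B$ and $|\alpha|\le l$, put
\[
g_a(z)=\frac{(1-|a|^2)^L}{(1-\ip za)^M},\qquad f_{a,\alpha}=g_a\,\tau_a^\alpha.
\]
Part (ii) of the next lemma is an atomic decomposition in the style of Coifman and Rochberg \cite{CR}. We include a proof.

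\begin{lem}\label{le:frame}
If $r_0\in(0,1)$ is small enough and $\Gamma$ is an $r_0$-lattice, then the following hold.
\begin{enumerate}
\item[(i)] $\big\|\sum_{a\in\Gamma,\,|\alpha|\le l}\xi_{a,\alpha}f_{a,\alpha}\big\|^2_{H_\gamma}\le C\sum|\xi_{a,\alpha}|^2$.
\item[(ii)] There is an operator $\Theta:H_\gamma\to\ell^2(\Gamma)$ with $\|\Theta\|\le C$ such that $f=\sum_a(\Theta f)_a\,g_a$ for all $f\in H_\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f\in H_\gamma$ have homogeneous expansion $\sum f_j$, and write $(\gamma)_j=\gamma(\gamma+1)\cdots(\gamma+j-1)$. Put
\[
F(b)=\big\langle f,(1-\ip{\cdot}b)^{-M}\big\rangle_{H_\gamma}=\sum_j\frac{(M)_j}{(\gamma)_j}\,f_j(b).
\]
The quantity $(\gamma)_j\|f_j\|_{H_\gamma}^2$ does not depend on $\gamma$, and $(M)_j^2\asymp(\gamma)_j(2L)_j$ because $2M=\gamma+2L$. Since $2L>n$, it follows that
\begin{equation}\label{eq:F}
\|f\|^2_{H_\gamma}\asymp\|F\|^2_{H_{2L}}=\int_\B|F|^2\,dv_{2L}.
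\end{equation}
Note that $dv_{2L}$ is a constant multiple of $(1-|z|^2)^{2L}d\lambda$.

By \eqref{eq:mob}, for $y\in\B$,
\[
\frac{g_a(z)}{(1-\ip{\tau_az}y)^M}=\frac{(1-|a|^2)^L}{(1-\ip ay)^M(1-\ip z{\tau_ay})^M}.
\]
Expand the left side in powers of $\bar y$. For small $y$ the series converges uniformly in a neighbourhood of $\overline\B$, and hence in $H_\gamma$. Pairing with $f$ gives
\[
\sum_\alpha\frac{(M)_{|\alpha|}}{\alpha!}\,\ip f{g_a\tau_a^\alpha}\,y^\alpha=\frac{(1-|a|^2)^L}{(1-\ip ya)^M}\,F(\tau_ay).
\]
We bound these Taylor coefficients by the $L^2$ norm on $D(0,1)$ and change variables. For $|\alpha|\le l$ we obtain
\[
|\ip f{f_{a,\alpha}}|^2\le C\int_{D(a,1)}|F|^2\,dv_{2L}.
\]
The balls $D(a,1)$, $a\in\Gamma$, have bounded overlap. So \eqref{eq:F} gives $\sum|\ip f{f_{a,\alpha}}|^2\le C\|f\|^2$, which is the dual form of (i).

Let $\{Q_a\}$ be a Borel partition of $\B$ with $Q_a\subset D(a,r_0)$. Cauchy's estimates for $F\circ\tau_a$ give
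\[
\int_{Q_a}|F-F(a)|^2\,dv_{2L}\le Cr_0^2\,\lambda(Q_a)\int_{D(a,2)}|F|^2\,dv_{2L},
\]
with $C$ independent of $r_0$. Moreover $\sum_a\lambda(Q_a)\mathbf 1_{D(a,2)}(z)\le\lambda(D(z,3))=\lambda(D(0,3))$. So the sum over $a$ of the left sides is at most $Cr_0^2\|F\|^2_{H_{2L}}$. For small $r_0$ we conclude that
\[
\|f\|^2_{H_\gamma}\le C\sum_a(1-|a|^2)^{2L}|F(a)|^2=C\sum_a|\ip f{g_a}|^2.
\]
Thus $\{g_a\}$ is a frame for $H_\gamma$, and (ii) follows.
\end{proof}

By \eqref{eq:cover} it is enough to prove Theorem \ref{th:main} for one covering. From now on $\Gamma$ and $\{Q_a\}$ are as in the preceding proof, and we work with
\[
m_a=\mu_T(Q_a)
\]
in place of $t_a^2$. Observe that if $\ph_j(x)\in Q_a$, then $\Lambda_x^j$ is carried by at most $N$ points of $D(a,N)$.

\begin{lem}\label{le:diag}
For each $a\in\Gamma$ there is a multi-index $\alpha(a)$, with $|\alpha(a)|\le l$, such that $\|Tf_{a,\alpha(a)}\|^2_{L^2(\nu)}\ge c\,m_a$.
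\end{lem}

\begin{proof}
It suffices to show that
\begin{equation}\label{eq:test}
\|\Lambda^j_x\|^2\le C\sum_{|\alpha|\le l}|Tf_{a,\alpha}(x)|^2\qquad\text{whenever }\ph_j(x)\in Q_a,
\end{equation}
since we may then integrate in $x$ and sum over $j$. Fix such $x$ and $j$, and put
\[
Z=\{\tau_a(\ph_i(x)):i\in I_j(x)\},\qquad Y=\{\tau_a(\ph_i(x)):i\notin I_j(x)\}.
\]
Then $Z\subset D(0,N)$, and $\beta(z,y)>1$ for $z\in Z$ and $y\in Y$. Hence $|z-y|\ge c$ for such points.

Let $\|f\|_{H_\gamma}\le1$. By \eqref{eq:loc} and \eqref{eq:pt}, the function $h=(f/g_a)\circ\tau_a$ is bounded by $C$ on $D(0,N+1)$. Lemma \ref{le:interp} gives a polynomial $P_0$ of degree less than $N(k+1)$, with bounded coefficients, such that $h-P_0$ vanishes to order $k+1$ on $Z$. For $y\in Y$ define
\[
q_y(w)=\prod_{z\in Z}\frac{\ip{w-z}{y-z}}{|y-z|^2},\qquad e_y=\big(1-q_y^{k+1}\big)^{k+1}.
\]
Since $q_y=0$ on $Z$ and $q_y(y)=1$, the polynomial $e_y-1$ vanishes to order $k+1$ on $Z$, and $e_y$ vanishes to order $k+1$ at $y$. The polynomial $P=P_0\prod_{y\in Y}e_y$ has degree at most $l$ and bounded coefficients.

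The function $\tilde f=g_a\cdot(P\circ\tau_a)$ has the same derivatives of order at most $k$ as $f$ at the points $\ph_i(x)$ with $i\in I_j(x)$. These derivatives of $\tilde f$ vanish at the other points $\ph_i(x)$. Therefore $\Lambda_x^jf=T\tilde f(x)$. As $\tilde f$ is a linear combination of the $f_{a,\alpha}$ with bounded coefficients, \eqref{eq:test} follows.
\end{proof}

\subsection{A diagonal majorant}
For $a,b\in\Gamma$ put
\[
w(a,b)=\frac{(1-|a|^2)^L(1-|b|^2)^{\gamma_*/2}}{|1-\ip ab|^{L+\gamma_*/2}},\qquad d_a=\sum_{b\in\Gamma}w(a,b)^{2-\theta}\,m_b.
\]
Since $w(a,a)=1$, we have $d_a\ge m_a$.

\begin{lem}\label{le:dom}
For every finite sum $f=\sum\xi_{a,\alpha}f_{a,\alpha}$,
\[
\|Tf\|^2_{L^2(\nu)}\le C\sum_{a,\alpha}d_a\,|\xi_{a,\alpha}|^2.
\]
\end{lem}

\begin{proof}
We claim that
\begin{equation}\label{eq:decay}
|\Lambda_x^jf_{a,\alpha}|\le C\|\Lambda_x^j\|\,w(a,b)\qquad\text{whenever }\ph_j(x)\in Q_b.
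\end{equation}
On $D(b,N+1)$ we have $|f_{a,\alpha}|\le C|g_a(b)|$ by \eqref{eq:loc}. If $\gamma_*=\gamma$, the claim is therefore immediate from Lemma \ref{le:upper}.

Suppose that $\gamma_*=\gamma+1$, so that $\Lambda_x^j$ annihilates the constants. Put $\kappa^2=(1-|b|^2)/|1-\ip ab|\le2$, and let $z\in D(b,N+1)$. We use \eqref{eq:mob}, \eqref{eq:loc} and the inequality $|z-z'|^2\le2|1-\ip z{z'}|$, valid in $\B$. They give
\[
|\ip{z-b}a|\le|z-b|\,|a-b|+|\ip{z-b}b|\le C\kappa\,|1-\ip ab|
\]
and
\[
|\tau_az-\tau_ab|^2\le C(1-|\tau_ab|^2)\le C\kappa^2.
\]
Hence $|f_{a,\alpha}(z)-f_{a,\alpha}(b)|\le C\kappa|g_a(b)|$. Lemma \ref{le:upper} applied to $f_{a,\alpha}-f_{a,\alpha}(b)$ now proves \eqref{eq:decay}.

There are at most $N$ clusters, so $|Tf(x)|^2\le N\sum_j|\Lambda_x^jf|^2$. By \eqref{eq:decay} and the Cauchy--Schwarz inequality,
\begin{align*}
\|Tf\|^2&\le C\sum_bm_b\Big(\sum_{a,\alpha}w(a,b)|\xi_{a,\alpha}|\Big)^2\\
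&\le C\sum_bm_b\Big(\sum_aw(a,b)^\theta\Big)\sum_{a,\alpha}w(a,b)^{2-\theta}|\xi_{a,\alpha}|^2.
\end{align*}
Finally $\sum_aw(a,b)^\theta\le C$ by Lemma \ref{le:FR}, because $\theta L>n$.
\end{proof}

\begin{lem}\label{le:maj}
We have $\|d\|_{p/2,q/2}\le C\|m\|_{p/2,q/2}$.
\end{lem}

\begin{proof}
The map $m\mapsto d$ is linear, with matrix
\[
K(a,b)=\frac{(1-|a|^2)^{A_0}(1-|b|^2)^{B_0}}{|1-\ip ab|^{A_0+B_0}}.
\]
By Lemma \ref{le:FR} and \eqref{eq:M}, $\sum_aK(a,b)^{p_0}\le C$. Since $p_0<1$, the map is bounded on $\ell^{p_0}$.

Put $h_a=(1-|a|^2)^\delta$. Lemma \ref{le:FR}, together with \eqref{eq:delta} and \eqref{eq:M}, gives
\[
\sum_bK(a,b)\,h_b^{p_1'}\le Ch_a^{p_1'},\qquad\sum_aK(a,b)\,h_a^{p_1}\le Ch_b^{p_1}.
\]
By Schur's test the map is bounded on $\ell^{p_1}$. Since $p_0<p/2<p_1$, real interpolation \cite[Section 5.3]{BL} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
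Both parts follow from the next pair of inequalities.

\begin{prop}\label{pr:two}
Suppose that the sequence $d$ is bounded. Then $T$ is bounded and, for all $j\ge1$ and $0<\ep<1$,
\begin{gather}
s_j(T)^2\le Cd_j^*,\label{eq:up}\\
m^*_{2j-1}\le\frac C\ep\,s_{\lceil c\ep j\rceil}(T)^2+\ep\,d_j^*.\label{eq:low}
\end{gather}
The constants $C$ and $c\in(0,1)$ do not depend on $j$ or $\ep$.
\end{prop}

\begin{proof}
Let $f\in H_\gamma$. The partial sums of $\sum_a(\Theta f)_ag_a$ converge to $f$ in $H_\gamma$, so their images under $T$ converge to $Tf$ at every point of $X$. Lemma \ref{le:dom} and Fatou's lemma give
\[
\|Tf\|^2\le C\sum_ad_a|(\Theta f)_a|^2.
\]
Thus $T$ is bounded. The conditions $(\Theta f)_a=0$ for all $a$ with $d_a>d_j^*$ define a subspace of codimension less than $j$. On it $\|Tf\|^2\le Cd_j^*\|f\|^2$, and this proves \eqref{eq:up}.

Next put $y_a=m_a$ if $m_a\ge\ep d_a$, and $y_a=0$ otherwise. Then $m\le y+\ep d$, so
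\begin{equation}\label{eq:split}
m^*_{2j-1}\le y_j^*+\ep d_j^*.
\end{equation}
Let $0<\eta<y_j^*$, and choose a set $E$ of $j$ lattice points at which $y_a>\eta$. For $\xi\in\C^E$ put $f_\xi=\sum_{a\in E}\xi_af_{a,\alpha(a)}$, and define the matrix $G$ by $\ip{G\xi}\xi=\|Tf_\xi\|^2$. By Lemmas \ref{le:dom} and \ref{le:diag},
\[
G\le C\operatorname{diag}(d_a),\qquad G_{aa}\ge cm_a\ge c\ep d_a\quad(a\in E).
\]
Also $d_a\ge m_a>\eta$ on $E$. Lemma \ref{le:matrix} provides a subspace $V$ of dimension at least $c\ep j$ on which $\|Tf_\xi\|^2\ge c\ep\eta|\xi|^2$. In particular $\xi\mapsto f_\xi$ is injective on $V$. Since $\|f_\xi\|\le C|\xi|$ by Lemma \ref{le:frame}, we obtain $s_{\lceil c\ep j\rceil}(T)^2\ge c\ep\eta$. Let $\eta\uparrow y_j^*$ and use \eqref{eq:split} to get \eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of (a)]
Write $\|\cdot\|$ for the quasi-norm of $\ell^{p/2,q/2}$. If $\|m\|<\infty$, then Lemma \ref{le:maj} and \eqref{eq:up} show that $T\in\Sp_{p,q}$ and $\|T\|^2_{\Sp_{p,q}}\le C\|m\|$.

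Conversely, let $T\in\Sp_{p,q}$, and assume first that $\|m\|<\infty$. Take quasi-norms in \eqref{eq:low}. Dilations of the index are bounded on Lorentz spaces, so Lemma \ref{le:maj} gives
\[
\|m\|\le C_\ep\|T\|^2_{\Sp_{p,q}}+C\ep\|m\|,
\]
with $C$ independent of $\ep$. A small $\ep$ yields $\|m\|\le C\|T\|^2_{\Sp_{p,q}}$.

To remove the assumption, exhaust $X$ by an increasing sequence of sets $X_i$ of finite measure on which $|\ph_j|\le1-1/i$ and $|u_{j,\alpha}|\le i$ for all $j$ and $\alpha$. The operator $T_i=\mathbf 1_{X_i}T$ is of the same form as $T$. Its measure $\mu_{T_i}$ is finite and compactly supported in $\B$, so the previous case applies to it. Now $s_j(T_i)\le s_j(T)$ and $\mu_{T_i}(Q_a)\uparrow m_a$, and the inequality for $T$ follows by monotone convergence.
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that $m_j^*\asymp j^{-2/p}$. Lemma \ref{le:maj} with $q=\infty$ gives $d_j^*\le Cj^{-2/p}$, and \eqref{eq:up} gives the upper bound. For a sufficiently small fixed $\ep$, the last term in \eqref{eq:low} is at most $m^*_{2j-1}/2$ for all $j$. Hence $s_{\lceil c\ep j\rceil}(T)\ge c'j^{-1/p}$ for all $j$, which gives the lower bound.
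\end{proof}

\subsection{The range of $p$}
There is no restriction on $p$ when $\gamma\ge n$. For $\gamma_*=\gamma<n$ the restriction cannot be relaxed, even for one term. Let $Tf(\zeta)=f((1-h)\zeta)$, regarded as an operator from $H_\gamma$ to $L^2(\sigma)$. At most $Ch^{-n}$ of the numbers $t_a$ are nonzero, and $t_a^2\le Ch^{n-\gamma}$. Thus
\[
\|t\|_{\ell^p}^p\le Ch^{p(n-\gamma)/2-n}.
\]
The singular values of $T$ are $(1-h)^j((\gamma)_j/(n)_j)^{1/2}$, $j\ge0$, with multiplicity $\binom{j+n-1}{n-1}$. So $\|T\|_{\Sp_p}\ge1$ always, and $\|T\|^p_{\Sp_p}\asymp\log(1/h)$ if $p(n-\gamma)=2n$. Letting $h\to0$, we see that the norm equivalence fails whenever $p(n-\gamma)\ge2n$.

\section{Schatten classes on the Hardy and Bergman spaces}\label{s:hardy}

\subsection{Proof of Theorems \ref{th:1} and \ref{th:2}}
We begin with the boundary condition. For the disc, results of this kind go back to Berkson \cite{B}; see also \cite{SS}.

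\begin{lem}\label{le:bdry}
If the operator $W$ in \eqref{eq:W} is compact on $H^2$, then $|\ph_j|<1$ almost everywhere on $\Sph$ for every $j$.
\end{lem}

\begin{proof}
The normalized kernels $k_a$ tend weakly to $0$ as $|a|\to1$. Hence $\int_\Sph\|Wk_{s\eta}\|^2\,d\sigma(\eta)\to0$ as $s\to1^-$. By Fubini's theorem and the reproducing formula, this integral equals
\[
\int_\Sph\sum_{i,j}u_i\overline{u_j}\left(\frac{1-s^2}{1-s^2\ip{\ph_i}{\ph_j}}\right)^nd\sigma.
\]
The fraction has modulus at most $1$. It tends to $1$ where $\ph_i=\ph_j\in\Sph$, and to $0$ elsewhere. A nonzero function in $H^2$ has nonzero boundary values almost everywhere \cite[Chapter 5]{R}. So $\ph_i\ne\ph_j$ almost everywhere for $i\ne j$, and dominated convergence gives
\[
\sum_j\int_{\{|\ph_j|=1\}}|u_j|^2\,d\sigma=0.
\]
Since $u_j\ne0$ almost everywhere, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
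By Lemma \ref{le:bdry} we may assume that $|\ph_j|<1$ $v_\gamma$-almost everywhere for all $j$. Apply Section \ref{s:main} with $k=0$, $\nu=v_\gamma$ and
\[
Tf(x)=\sum_ju_j(x)f(\ph_j(x)).
\]
Here $X=\B$ if $\gamma>n$, and $X$ is a subset of full measure of $\Sph$ if $\gamma=n$.

If $\gamma>n$, then $T$ is $W$ followed by the isometric inclusion in $L^2(v_\gamma)$. If $\gamma=n$, then $Tf$ is the boundary function of $Wf$ for every polynomial $f$. When polynomials $f_i$ converge to $f$ in $H^2$, we have $Wf_i\to Wf$ pointwise in $\B$ and $Tf_i\to Tf$ pointwise on $X$. It follows that if one of $W,T$ is bounded, so is the other, and $Tf$ is then the boundary function of $Wf$ for all $f\in H^2$. In both cases $W$ and $T$ have the same singular values.

Lemma \ref{le:mom} with $b=\ph_j(x)$ gives
\begin{equation}\label{eq:Om}
\|\Lambda_x^j\|^2\asymp\Omega_j(x)\,(1-|\ph_j(x)|^2)^{-\gamma}.
\end{equation}
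By \eqref{eq:loc}, $\mu_T(D(a,r))^{1/2}\asymp\widehat\omega_W(a)$. Since $\gamma\ge n$, Theorem \ref{th:main} applies for every $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
Take $N=2$, $u_1=1$ and $u_2=-1$. Where $\beta(\ph,\psi)\le1$ there is a single cluster, and $\Omega_1=\Omega_2=\rho(\ph,\psi)^2$. Elsewhere $\Omega_1=\Omega_2=1$ and $\rho(\ph,\psi)>\tanh1$. Thus $\omega_W\asymp\omega_{\ph,\psi}$, and Theorem \ref{th:2} applies.
\end{proof}

\subsection{Sums without cancellation}
Rigidity statements of the following type are known on the Bergman spaces of the disc; see \cite{CKW} for compactness and \cite{HTYZ} for three terms.

\begin{cor}
Let $\gamma\ge n$, and let $\ph_1,\dots,\ph_N$ be distinct holomorphic self-maps of $\B$. Suppose that $\sum_{i\in I}c_i\ne0$ for every nonempty $I\subset\{1,\dots,N\}$. Then $\sum_jc_jC_{\ph_j}\in\Sp_{p,q}(H_\gamma)$ if and only if $C_{\ph_j}\in\Sp_{p,q}(H_\gamma)$ for every $j$.
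\end{cor}

\begin{proof}
The term $\alpha=0$ shows that $\Omega_j\ge\min_I|\sum_{i\in I}c_i|^2>0$. So $\omega_W$ dominates a multiple of each measure $v_\gamma\circ\ph_j^{-1}$. The necessity follows from Theorem \ref{th:2}, applied to the sum and then to each term. The sufficiency is clear.
\end{proof}

\subsection{Symbols touching the circle}
Here $n=\gamma=1$. We compute the order of the singular values for differences of any order; compare the estimates for first differences in \cite{BGS}.

\begin{cor}\label{co:ex}
Let $\ph$ and $\eta$ belong to the disc algebra, with $\ph$ a self-map of the disc. Suppose that, for some $s>b>1$ and all $\zeta,\zeta'\in\Sph$,
\[
|\ph(\zeta)-\ph(\zeta')|\asymp|\zeta-\zeta'|,\quad1-|\ph(\zeta)|\asymp|1-\zeta|^b,\quad|\eta(\zeta)|\asymp|1-\zeta|^s.
\]
Let $N\ge2$ and
\[
W=\sum_{i=0}^{N-1}(-1)^i\binom{N-1}i\,C_{\ph+i\ep\eta}.
\]
If $\ep\ne0$ is small enough, then on $H^2$
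\[
s_j(W)\asymp j^{-(N-1)(s-b)/(b-1)}.
\]
\end{cor}

\begin{proof}
On $\Sph\setminus\{1\}$ put $y=\ep\eta/(1-|\ph|^2)$, so that $|y|\asymp|\ep|\,|1-\zeta|^{s-b}$. For small $\ep$ all the symbols are self-maps of the disc, and their boundary values are at mutual Bergman distance at most $1$. There is thus a single cluster.

We have $\tau_\ph(\ph+i\ep\eta)=G(iy)$ for each index $i$, where $G(x)=-x/(1-\overline\ph x)$. For $0\le e<N$, Taylor's formula gives
\[
\sum_{i=0}^{N-1}(-1)^i\binom{N-1}iG(iy)^e=(-y)^{N-1}(G^e)^{(N-1)}(0)+O(|y|^N).
\]
These derivatives are uniformly bounded, and for $e=N-1$ the derivative has modulus $(N-1)!$. Fix a small $\ep$ and put $\kappa=(N-1)(s-b)$. By \eqref{eq:Om}, the squared norm of the cluster functional is comparable to $|1-\zeta|^{2\kappa-b}$. Since the symbols stay close to $\ph$, \eqref{eq:cover} allows us to replace $\mu_T$ by
\[
\mu_0(E)=\int_{\ph^{-1}(E)}|1-\zeta|^{2\kappa-b}\,d\sigma(\zeta).
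\]

For $i\ge0$ let $J_i=\{\zeta\in\Sph:2^{-i}<|1-\zeta|\le2^{1-i}\}$. On $J_i$ we have $1-|\ph|\asymp2^{-ib}$. Since $\ph$ is Lipschitz, $\ph(J_i)$ meets at most $C2^{i(b-1)}$ lattice balls. The preimage of each such ball has length at most $C2^{-ib}$, and $|1-\zeta|\asymp2^{-i}$ on it. So each of these balls has $\mu_0$-measure at most $C2^{-2i\kappa}$. On the other hand,
\[
\mu_0(\ph(J_i))\ge c\,2^{i(b-1)}2^{-2i\kappa}.
\]
Hence at least $c2^{i(b-1)}$ of the balls have measure at least $c2^{-2i\kappa}$. It follows that $t_j^*\asymp j^{-\kappa/(b-1)}$, and part (b) of Theorem \ref{th:main} finishes the proof.
\end{proof}

The example in the introduction is the case $N=2$, $\ph=(1+z)/2$, $b=2$ and $\eta=(1-z)^s$.

\section{The Drury--Arveson and Dirichlet spaces}\label{s:other}

\begin{proof}[Proof of Theorem \ref{th:3}]
Since $(\gamma+2k)_j\asymp j^{2k}(\gamma)_j$ for $j\ge1$, every $g$ holomorphic in $\B$ satisfies
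\[
\|g\|^2_{H_\gamma}\asymp|g(0)|^2+\int_\B|R^kg|^2\,dv_{\gamma+2k}.
\]
The functional $f\mapsto f(\ph(0))$ is bounded. Therefore $C_\ph\in\Sp_{p,q}(H_\gamma)$ if and only if the operator $Tf=R^k(f\circ\ph)$ belongs to $\Sp_{p,q}(H_\gamma,L^2(v_{\gamma+2k}))$.

By the chain rule, $T$ has the form considered in Section \ref{s:main}, with $N=1$ and no term of order zero. So $\gamma_*=\gamma+1$. If $\{e_i\}$ is an orthonormal basis of $H_\gamma$, then
\[
\|\Lambda_z^1\|^2=\sum_i|R^k(e_i\circ\ph)(z)|^2=R^k\overline R{}^k\big[(1-|\ph|^2)^{-\gamma}\big](z).
\]
Thus $\mu_T=\mu$, and the result follows from Theorem \ref{th:main}.
\end{proof}

For the Drury--Arveson space in two variables we may take $k=1$. We find that, for every $0<p<\infty$, $C_\ph\in\Sp_p$ if and only if
\[
\sum_{a\in\Gamma}\left(\int_{\ph^{-1}(D(a,r))}\left[\frac{|R\ph|^2}{(1-|\ph|^2)^2}+\frac{|\ip{R\ph}\ph|^2}{(1-|\ph|^2)^3}\right]dv\right)^{p/2}<\infty.
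\]

The same reduction applies to $\sum_jc_jC_{\ph_j}$ on $H_\gamma$. Theorem \ref{th:main} then gives a criterion in the same range of $p$, with $\Lambda_{z,j}f=c_jR^k(f\circ\ph_j)(z)$.

Finally, consider the classical Dirichlet space of the disc. Up to operators of finite rank, differentiation identifies $\sum_jc_jC_{\ph_j}$ with the operator $f\mapsto\sum_jc_j\ph_j'\cdot(f\circ\ph_j)$ on the Bergman space $H_2$. Theorem \ref{th:2} therefore describes its membership in $\Sp_{p,q}$ for all $p$ and $q$.

\begin{thebibliography}{99}

\bibitem{AY} Q. Ai and R. Yang, \emph{Schatten and weak Schatten classes of composition operator differences on Bergman spaces}, arXiv:2611.23733.

\bibitem{BGS} F. Bayart, C. Gilmore and S. \c Sahin, \emph{Approximation numbers of differences of composition operators}, arXiv:2509.19797.

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

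\bibitem{B} E. Berkson, \emph{Composition operators isolated in the uniform operator topology}, Proc. Amer. Math. Soc. \textbf{81} (1981), 230--232.

\bibitem{CCKP1} B. R. Choe, K. Choi, H. Koo and I. Park, \emph{Compact difference of composition operators on the Hardy spaces}, Trans. Amer. Math. Soc. Ser. B \textbf{9} (2022), 733--756.

\bibitem{CCKP2} B. R. Choe, K. Choi, H. Koo and I. Park, \emph{Schatten class difference of composition operators on the Bergman space}, Complex Anal. Oper. Theory (2026).

\bibitem{CCKY} B. R. Choe, K. Choi, H. Koo and J. Yang, \emph{Difference of weighted composition operators}, J. Funct. Anal. \textbf{278} (2020).

\bibitem{CHK} B. R. Choe, T. Hosokawa and H. Koo, \emph{Hilbert--Schmidt differences of composition operators on the Bergman space}, Math. Z. \textbf{269} (2011), 751--775.

\bibitem{CKW} B. R. Choe, H. Koo and M. Wang, \emph{Compact linear combination of composition operators on Bergman spaces}, J. Funct. Anal. \textbf{278} (2020).

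\bibitem{CR} R. R. Coifman and R. Rochberg, \emph{Representation theorems for holomorphic and harmonic functions in $L^p$}, Ast\'erisque \textbf{77} (1980), 11--66.

\bibitem{DTY} J. Du, C. Tong and Z. Yang, \emph{Difference of weighted composition operators between Hardy and weighted Bergman spaces}, arXiv:2507.19735.

\bibitem{HTYZ} X. Hu, C. Tong, Z. Yang and Z. Zhou, \emph{Linear sums of three composition operators between weighted Bergman spaces}, arXiv:2612.19546.

\bibitem{HY} X. Hu and Z. Yang, \emph{Essential norm and Schatten class difference of weighted composition operators over the ball}, arXiv:2507.19745.

\bibitem{K} P. Kergin, \emph{A natural interpolation of $C^K$ functions}, J. Approx. Theory \textbf{29} (1980), 278--293.

\bibitem{LLYZ} Z. Lin, Y. Lu, R. Yang and C. Zu, \emph{Finite sums of weighted composition operators on the Fock space}, arXiv:2611.19948.

\bibitem{L} D. H. Luecking, \emph{Trace ideal criteria for Toeplitz operators}, J. Funct. Anal. \textbf{73} (1987), 345--368.

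\bibitem{LZ} D. H. Luecking and K. Zhu, \emph{Composition operators belonging to the Schatten ideals}, Amer. J. Math. \textbf{114} (1992), 1127--1145.

\bibitem{PP} J. Pau and J. \'A. Pel\'aez, \emph{Schatten classes of integration operators on Dirichlet spaces}, J. Anal. Math. \textbf{120} (2013), 255--289.

\bibitem{PPe} J. Pau and A. Per\"al\"a, \emph{A Toeplitz type operator on Hardy spaces in the unit ball}, arXiv:1805.04339.

\bibitem{R} W. Rudin, \emph{Function Theory in the Unit Ball of $\C^n$}, Springer, 1980.

\bibitem{SS} J. H. Shapiro and C. Sundberg, \emph{Isolation amongst the composition operators}, Pacific J. Math. \textbf{145} (1990), 117--152.

\bibitem{Z} K. Zhu, \emph{Spaces of Holomorphic Functions in the Unit Ball}, Springer, 2005.

\end{thebibliography}

\end{document}
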